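\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Slicing with an optimal modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We strengthen Bourgain's slicing theorem by showing that the isotropic
constant is H\"older continuous, uniformly in the dimension. If two
isotropic convex bodies $K,K'\subset\R^n$ are at Wasserstein distance
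$\eps\sqrt n$, then $|K\cap K'|\geq\e^{-7n\eps^{2/3}}|K|$ and
$|\log L_K-\log L_{K'}|\leq7\eps^{2/3}$. The exponent $2/3$ is optimal.
At the Gaussian measure the modulus becomes linear, which yields a
reverse form of Talagrand's inequality of optimal order. Both results
extend to log-concave measures, and they rest on a bound for the entropy
produced by the heat flow in a short time.
\end{abstract}

\section{Introduction}

A random vector in $\R^n$ is called isotropic if it is centered and its
covariance is the identity, and a convex body is called isotropic if its
uniform probability measure is. Every convex body $K$ has an isotropic
affine image, and its isotropic constant
\[
L_K=\frac{\det(\cov(K))^{1/(2n)}}{|K|^{1/n}}
\]
is unchanged by affine maps. In the isotropic case $L_K=|K|^{-1/n}$.

The slicing theorem states that $L_K$ admits a universal upper bound.
It answers a question of Bourgain~\cite{Bourgain} and is due to Klartag
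and Lehec~\cite{KLslicing}, who relied on work of Guan~\cite{Guan}.
Explicit values followed. Klartag and Lehec~\cite{KL} proved
$L_K\leq\sqrt{5/\pi}$ by stochastic localization, and Kipp and
Milman~\cite{KM} proved $L_K<\sqrt2/\e$ by Gaussian transport. A preprint
of OpenAI~\cite{OpenAI} gives the sharp bound
$L_K\leq L_{\Delta_n}<1/\e$, where $\Delta_n$ is a simplex.

These theorems control the total oscillation of $\log L_K$. They do not
say whether two bodies which are close to each other have close
isotropic constants. To make this precise, set
\[
d(X,X')=\inf\Big(\frac1n\,\E|X-X'|^2\Big)^{1/2},
\]
where the infimum runs over all couplings of the random vectors $X$ and
$X'$. Thus $\sqrt n\,d$ is the quadratic Wasserstein distance $W_2$. We
use the same notation for convex bodies, identified with their uniform
measures, and $G$ always denotes a standard Gaussian vector. Any two
isotropic vectors satisfy $d\leq\sqrt2$, so a dimension-free modulus of
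continuity for $\log L_K$ contains the slicing theorem.

As in Bobkov and Madiman~\cite{BM}, the question can be put in terms of
the differential entropy $S$, since $S(X)=-n\log L_K$ when $X$ is uniform
on an isotropic body $K$. Continuity of the entropy in the Wasserstein
distance is known under a bound on the Fisher information, by the HWI
inequality of Otto and Villani~\cite{OV}, or on the gradient of the
log-density, by Polyanskiy and Wu~\cite{PW}. Neither applies to the
uniform measure on a convex body. Meckes and Meckes~\cite{MM} compared
the usual distances on isotropic log-concave measures, with losses that
grow with the dimension. Here we determine the dimension-free modulus of
continuity up to a universal factor.

\begin{theorem}[H\"older slicing]\label{thm:bodies}
Let $K,K'\subset\R^n$ be isotropic convex bodies and let
$\eps=d(K,K')$. Then
\begin{equation}\label{eq:overlap}
|K\cap K'|\geq\e^{-7n\eps^{2/3}}\max\{|K|,|K'|\},
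\end{equation}
and consequently
\begin{equation}\label{eq:holder}
|\log L_K-\log L_{K'}|\leq7\eps^{2/3}.
\end{equation}
The exponent $2/3$ cannot be increased. Moreover,
\begin{equation}\label{eq:gauss}
L_K\leq\frac{\e^{6\,d(K,G)}}{\sqrt{2\pi\e}}.
\end{equation}
\end{theorem}

When $K'$ is a Euclidean ball, \eqref{eq:holder} gives back the slicing
theorem and \eqref{eq:overlap} shows that the isotropic position is an
$M$-position. Talagrand's inequality~\cite{Talagrand} reads
$L_K\geq\e^{d(K,G)^2/2}/\sqrt{2\pi\e}$. Together with~\eqref{eq:gauss},
it shows that the isotropic constants of a sequence of isotropic bodies
tend to their infimum $1/\sqrt{2\pi\e}$ if and only if $d(K,G)\to0$.
Theorem~\ref{thm:bodies} is a special case of a statement about measures.

\begin{theorem}\label{thm:measures}
Let $X$ be an isotropic log-concave random vector in $\R^n$ with
density $f$.
\begin{enumerate}
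\item[(i)] Every random vector $X'$ with a density and a finite second
moment satisfies
\[
S(X')-S(X)\leq7n\,d(X,X')^{2/3}.
\]
\item[(ii)] If $X'$ is centered and has a log-concave density $g$, then
\[
\frac{S(X')-S(X)}2-\log\int_{\R^n}\sqrt{fg}\leq7n\,d(X,X')^{2/3}.
\]
\item[(iii)] We have $S(G)-S(X)\leq6n\,d(X,G)$.
\end{enumerate}
None of the three exponents can be increased.
\end{theorem}

The left-hand side of (iii) is the relative entropy of $X$ with respect
to $G$, which is therefore at most $6\sqrt n\,W_2(X,G)$.

The main step is the estimate $S(X+rG)-S(X)\leq8nr$ for independent $X$
and $G$. To prove it, we use the Gaussian noise $G$ to drive a stochastic
localization of a second copy of $X$, and we test the score of $X+rG$
against the barycenter process. Convexity bounds the result by $n$.
Integration by parts identifies it with a Fisher information weighted by
a random matrix. This weight may have very small eigenvalues, but it
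cannot align them with the Hessian of the log-density unless the two
share a large mutual information. That mutual information is at most the
entropy gain we are estimating, which closes the argument.

Section~\ref{sec:prelim} collects the tools and constructs the coupling.
Section~\ref{sec:heat} treats the heat flow, Section~\ref{sec:proof}
deduces the inequalities of Theorems~\ref{thm:bodies}
and~\ref{thm:measures}, and Section~\ref{sec:sharp} shows that the
exponents are optimal.

We should say what is not achieved. The constants $6$, $7$ and $8$ are
not optimal, and we do not know their best values. For bodies far apart,
our bounds are numerically weaker than those of~\cite{KL,KM,OpenAI}. The
gain is at small distances, where those results give nothing beyond a
fixed constant. Our proof does not use~\cite{OpenAI}, nor any form of
the slicing theorem.

\section{Preliminaries}
\label{sec:prelim}

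Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm, and symmetric
matrices are ordered as quadratic forms.

\paragraph{Third moments.}
We use the following bound from~\cite[Theorem 2]{KL}, which comes from
the work of Chen and Klartag~\cite{CK}, Letwin~\cite{Letwin} and
Bizeul~\cite{Bizeul}. If $\xi$ is isotropic and log-concave and
$\chi(u)=\E[\langle\xi,u\rangle\,\xi\otimes\xi]$, then
\begin{equation}\label{eq:kappa}
\|\chi(u)\|^2\leq8|u|^2,\qquad u\in\R^n.
\end{equation}

\paragraph{Entropy.}
Comparison with a Gaussian density gives, for every random vector $Z$
in $\R^n$ and every $v>0$,
\begin{equation}\label{eq:maxent}
S(Z)\leq\frac n2\log(2\pi\e v)+\frac{\E|Z|^2-nv}{2v}.
\end{equation}
Write $I(\cdot\,;\cdot)$ for mutual information. If $M$ and $Y$ are
random elements and $\Psi(M,Y)$ is integrable, the Gibbs variational
principle, applied conditionally on $Y$, gives
\begin{equation}\label{eq:decouple}
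\E\Psi(M,Y)\leq I(M;Y)+\E\,\ell(Y),
\qquad\text{where }\ell(y)=\log\E\,\e^{\Psi(M,y)}.
\end{equation}
The use of~\eqref{eq:decouple} as a decoupling device is borrowed from
Russo and Zou~\cite{RZ} and Xu and Raginsky~\cite{XR}.

Let $X$ be log-concave and independent of $G$, let $r>0$, and let
$\e^{-U}$ be the density of $Y=X+rG$. The function $U$ is smooth, it is
convex by Pr\'ekopa's theorem, and
\begin{equation}\label{eq:score}
r\nabla U(Y)=\E[G\mid Y],\qquad
0\leq r^2\nabla^2U(Y)=\id-\cov(G\mid Y)\leq\id.
\end{equation}
The Fisher information of $Y$ is
$\cI(Y)=\E|\nabla U(Y)|^2=\E\tr\nabla^2U(Y)$, and de Bruijn's identity
states that $\frac d{dr}S(X+rG)=r\,\cI(X+rG)$.

\paragraph{Gaussian transport.}
Call $X$ \emph{regular} if its density is $\e^{-V}$ with $V$ smooth and
$\alpha\,\id\leq\nabla^2V\leq\beta\,\id$ for some
$0<\alpha\leq\beta<\infty$. Every isotropic log-concave vector is a weak
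limit of regular isotropic ones; see~\cite[Appendix A.2]{KM}. In a fixed
dimension, weak convergence of log-concave vectors to a vector with a
density implies convergence of the entropy and of all moments. The Fisher
information is lower semicontinuous under weak convergence.

If $X$ is regular, the Brenier map $T$ with $T(G)\sim X$ is smooth, and
its derivative $J$ is symmetric and lies between two positive multiples
of the identity. Kipp and Milman~\cite[Sections 2 and 3]{KM} show that
\begin{equation}\label{eq:energy}
\sum_{k=1}^n\E\|\partial_k(\log J)(G)\|^2\leq n.
\end{equation}
This is needed only for part (iii) of Theorem~\ref{thm:measures}.

\paragraph{Stochastic localization.}
We use Eldan's process~\cite{Eldan} with a control matrix, as in Lee and
Vempala~\cite{LV}. The idea of comparing its barycenter with a Gaussian
vector goes back to Eldan and Lehec~\cite{EL}; for comparisons in the
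direction relevant here, which lose a logarithm of the dimension,
see~\cite{BK,Bizeul}. Our control is chosen to make the fluctuations of
the diffusion matrix subgaussian.

\begin{lemma}\label{lem:coupling}
Let $X$ be regular and isotropic. On a common probability space there
exist a standard Gaussian vector $G$, a random vector $Z$, and random
symmetric matrices $\Gamma$ and $M$ such that:
\begin{enumerate}
\item[(a)] $\E\phi(Z)\leq\E\phi(X)$ for every convex
$\phi\colon\R^n\to\R$;
\item[(b)] $\E\langle F(G),Z\rangle=\frac14\,\E\tr[\Gamma\,DF(G)]$ for
every smooth $F\colon\R^n\to\R^n$ with bounded derivative;
\item[(c)] $\Gamma\geq\frac{55}{64}\id+M$, and
$\log\E\,\e^{\tr[HM]}\leq\|H\|^2/48$ for every symmetric matrix $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the density of $X$ and let $(B_t)$ be a standard Brownian
motion. Let $p_t$ be the probability density proportional to
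$\exp(\langle\theta_t,x\rangle-\langle Q_tx,x\rangle/2)f(x)$, with
barycenter $a_t$ and covariance $A_t$, where $\theta_0=0$, $Q_0=0$ and
\[
d\theta_t=C_t\,dB_t+C_t^2a_t\,dt,\qquad dQ_t=C_t^2\,dt,\qquad
C_t=2(\id+A_t)^{-1}.
\]
The coefficients are smooth functions of $(\theta,Q)$. We have
$0\leq Q_t\leq4t\,\id$, and the barycenter is $1/\alpha$-Lipschitz in
$\theta$, so there is a global strong solution. It\^o's formula gives
$dp_t(x)=p_t(x)\langle x-a_t,C_t\,dB_t\rangle$ and
\[
da_t=\Gamma_t\,dB_t,\qquad
dA_t=\int_{\R^n}(x-a_t)^{\otimes2}\langle x-a_t,C_t\,dB_t\rangle\,
p_t(x)\,dx-A_tC_t^2A_t\,dt,
\]
where $\Gamma_t=A_tC_t=2\,\id-C_t$ is bounded. Put $\tau=1/16$ and
\[
G=4B_\tau,\qquad Z=a_\tau=\int_0^\tau\Gamma_t\,dB_t,\qquad
\Gamma=\frac1\tau\int_0^\tau\Gamma_t\,dt.
\]
Since $p_t(x)$ is a nonnegative local martingale, $\E p_\tau\leq f$. Both
sides have integral one, so they agree almost everywhere, and (a) follows
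from Jensen's inequality. By the Clark--Ocone formula and It\^o's
isometry,
$\E\langle F(G),Z\rangle=4\int_0^\tau\E\tr[\Gamma_t\,DF(G)]\,dt$,
which is (b).

For (c) we drop the index $t$. The symmetric matrix
$P=2A^{1/2}(\id+A)^{-1}$ satisfies $0\leq P\leq\id$. Let $\chi$ be as
in~\eqref{eq:kappa} for the image of $p_t$ under
$x\mapsto A^{-1/2}(x-a)$, and set $\chi_j=\chi(Pe_j)$. Then
\[
dA=A^{1/2}\Big(\sum_j\chi_j\,dB^j-P^2\,dt\Big)A^{1/2}.
\]
With $R=(\id+A)^{-1}$ we have $\Gamma_t=2\,\id-2R$, and therefore
$d\Gamma_t=2R\,dA\,R-2R\,dA\,R\,dA\,R$. As $RA^{1/2}=P/2$, this becomes
\[
d\Gamma_t=dM_t-\frac12P\Big(P^2+\sum_j\chi_jAR\chi_j\Big)P\,dt,
\qquad dM_t=\frac12\sum_jP\chi_jP\,dB^j,\quad M_0=0.
\]
For a unit vector $u$, the symmetry of the third-moment tensor
and~\eqref{eq:kappa} give $\sum_j|\chi_ju|^2=\|\chi(u)P\|^2\leq8$. Since
$0\leq AR\leq\id$, the drift is at least $-\frac92\id$. Hence
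$\Gamma_t\geq(1-\frac92t)\id+M_t$, and averaging over $[0,\tau]$ yields
\[
\Gamma\geq\frac{55}{64}\id+M,\qquad
M:=\int_0^\tau\Big(1-\frac t\tau\Big)\,dM_t.
\]
By~\eqref{eq:kappa}, the linear map $u\mapsto\chi(Pu)$ has norm at most
$\sqrt8$, and so does its adjoint. Thus
\[
\frac14\sum_j\big(\tr[PHP\chi_j]\big)^2\leq2\|PHP\|^2\leq2\|H\|^2.
\]
It follows that $\tr[HM]$ is the terminal value of a continuous
martingale with quadratic variation at most
$2\tau\|H\|^2/3=\|H\|^2/24$. This gives the exponential bound in (c).
\end{proof}

\section{Entropy along the heat flow}
\label{sec:heat}

\begin{theorem}\label{thm:heat}
Let $X$ be an isotropic log-concave random vector in $\R^n$, independent
of $G$. For every $r>0$,
\[
S(X+rG)-S(X)\leq8nr,\qquad\cI(X+rG)\leq\frac{8n}r.
\]
\end{theorem}

The second bound should be compared with the estimate $n/r^2$, which
holds for every $X$.

\begin{proof}
By approximation we may assume that $X$ is regular. Take $(G,Z,\Gamma,M)$
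as in Lemma~\ref{lem:coupling}, independent of $X$. Let $\e^{-U}$ be the
density of $Y=X+rG$, and write
\[
D(r)=S(Y)-S(X),\qquad H=r^2\nabla^2U(Y),\qquad
b=\E\tr H=r^2\cI(Y)=rD'(r).
\]
Part (a) of the lemma and Jensen's inequality give
$\E U(Z)\leq\E U(X)\leq\E U(Y)$. By convexity of $U$ and integration by
parts,
\[
\E\langle\nabla U(Y),Z\rangle
\leq\E\langle\nabla U(Y),Y\rangle+\E U(Z)-\E U(Y)\leq n.
\]
Apply part (b), conditionally on $X$, to $F(y)=\nabla U(X+ry)$. The last
inequality turns into
\begin{equation}\label{eq:upper}
\E\tr[\Gamma H]\leq4nr.
\end{equation}

We now bound the left-hand side from below. The matrix $H$ is a function
of $Y$, and $\|H\|^2\leq\tr H$ by~\eqref{eq:score}. Moreover,
\[
I(M;Y)\leq I((G,M);Y)=S(Y)-S(X)=D(r).
\]
Inequality~\eqref{eq:decouple} with $\Psi=-6\tr[HM]$ and part (c) give
\[
-6\,\E\tr[HM]\leq D(r)+\frac34\,b.
\]
Since $H\geq0$, the other assertion of (c) implies that
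\[
\E\tr[\Gamma H]\geq\Big(\frac{55}{64}-\frac18\Big)b-\frac{D(r)}6
\geq\frac23\,b-\frac{D(r)}6.
\]
Comparing with~\eqref{eq:upper}, we arrive at
\begin{equation}\label{eq:ode}
rD'(r)=b\leq6nr+\frac{D(r)}4,
\end{equation}
that is, $(r^{-1/4}D(r))'\leq6nr^{-1/4}$. A regular vector has finite
Fisher information, so $D(r)=O(r^2)$ as $r\to0$. Integrating from $0$
gives $D(r)\leq8nr$, and then~\eqref{eq:ode} gives $b\leq8nr$.
\end{proof}

\section{Proof of H\"older slicing}
\label{sec:proof}

We first turn Theorem~\ref{thm:heat} into a coupling whose displacement
carries little information about the starting point.

\begin{lemma}\label{lem:information}
Let $X,X'$ be as in Theorem~\ref{thm:measures}(i), with
$\eps=d(X,X')>0$. There is a coupling of $X'$ with a copy
$\widetilde X$ of $X$ such that
\[
I(X';\widetilde X-X')\leq7n\eps^{2/3}.
\]
\end{lemma}

\begin{proof}
Couple $X$ and $X'$ optimally, let $G$ be independent of the pair, and
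let $Y=X+rG$. As before, write $D=S(Y)-S(X)$ and $b=r^2\cI(Y)$. Given
$(X,X',G)$, draw $\widetilde X$ from the conditional law of $X$ given
$Y$. Then $(\widetilde X,Y)$ has the law of $(X,Y)$, so
$\widetilde G=(Y-\widetilde X)/r$ is a standard Gaussian vector.
By~\eqref{eq:score},
\begin{equation}\label{eq:cross}
\E[\widetilde G\mid X,X',G]=r\nabla U(Y),\qquad
\E\langle G,\widetilde G\rangle=\E|r\nabla U(Y)|^2=b.
\end{equation}
Set $W=\widetilde X-X'=(X-X')+r(G-\widetilde G)$. From~\eqref{eq:cross}
and Cauchy--Schwarz,
\[
\E|W|^2\leq n\eps^2+2r\eps\sqrt{nb}+2r^2(n-b).
\]
Inequality~\eqref{eq:maxent} with $v=2r^2$ gives
\begin{equation}\label{eq:SW}
S(W)\leq\frac n2\log(4\pi\e r^2)-\frac b2
+\frac{n\eps^2}{4r^2}+\frac{\eps\sqrt{nb}}{2r}.
\end{equation}

Next, $Y-(X+\widetilde X)/2=r(G+\widetilde G)/2$ has second moment
$r^2(n+b)/2$. Using~\eqref{eq:maxent} with $v=r^2/2$, we get
\[
S(Y\mid X,\widetilde X)\leq\frac n2\log(\pi\e r^2)+\frac b2.
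\]
On the other hand,
\[
S(Y,\widetilde X\mid X)=S(Y\mid X)+S(X\mid Y)=n\log(2\pi\e r^2)-D.
\]
The vectors $\widetilde X$ and $X'$ are independent given $X$. The chain
rule therefore yields
\[
S(W\mid X')=S(\widetilde X\mid X')\geq S(\widetilde X\mid X)
\geq\frac n2\log(4\pi\e r^2)-D-\frac b2.
\]
Subtract this from~\eqref{eq:SW} and use $D,b\leq8nr$:
\[
I(X';W)\leq n\Big(8r+\frac{\eps^2}{4r^2}+\eps\sqrt{\frac2r}\Big).
\]
For $r=\eps^{2/3}/2$ the right-hand side is $(4+1+2)n\eps^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}, parts (i) and (ii)]
We may assume that $\eps=d(X,X')>0$ and that $S(X')$ is finite. With
$W=\widetilde X-X'$ as in the lemma,
\begin{equation}\label{eq:conditional}
S(X'\mid W)\geq S(X')-7n\eps^{2/3}.
\end{equation}
Since $S(X'\mid W)=S(\widetilde X\mid W)\leq S(X)$, part (i) follows.

In the setting of (ii), the function
$\Lambda(w)=\log\int\sqrt{f(x+w)g(x)}\,dx$ is concave by Pr\'ekopa's
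theorem. The Gibbs inequality, applied to the law of $X'$ given $W$,
shows that
\[
S(X'\mid W)+\frac12\E\log f(X'+W)+\frac12\E\log g(X')\leq\E\Lambda(W).
\]
The two expectations on the left are $-S(X)$ and $-S(X')$. As $\E W=0$,
the right-hand side is at most $\Lambda(0)$. Together
with~\eqref{eq:conditional}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}, part (iii)]
We may assume that $X$ is regular. Write $X=T(G)$ with $T$ the Brenier
map, abbreviate $J=J(G)$, and let $\eps=d(X,G)$. A change of variables
and Gaussian integration by parts give
\[
S(X)=S(G)+\E\tr\log J,\qquad n\eps^2=\E|T(G)-G|^2=2n-2\,\E\tr J.
\]
Consequently,
\begin{equation}\label{eq:split}
S(G)-S(X)=\frac{n\eps^2}2+\E\tr[(J-\id)F],
\end{equation}
where $F=\psi(\log J)$ and $\psi(w)=1-w/(\e^w-1)$. The function $\psi$
is increasing and $1$-Lipschitz, with $\psi(0)=0$ and $\psi<1$.

Let $F_i$ be the $i$-th row of $F$, and let
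$\delta F_i=\langle G,F_i\rangle-\operatorname{div}F_i$ be its Gaussian
divergence. Recall that $\E(\delta F_i)^2\leq\E|F_i|^2+\E\|DF_i\|^2$.
Integration by parts and Cauchy--Schwarz give
\begin{equation}\label{eq:duality}
\E\tr[(J-\id)F]=\sum_i\E\big[(T(G)-G)_i\,\delta F_i\big]
\leq\sqrt n\,\eps\Big(\E\|F\|^2+\sum_k\E\|\partial_kF\|^2\Big)^{1/2}.
\end{equation}
A $1$-Lipschitz function acts on symmetric matrices as a contraction for
the Hilbert--Schmidt norm, so the last sum is at most $n$
by~\eqref{eq:energy}.

It remains to control the small eigenvalues of $J$. Apply part (i) to
$X'=T(G)+tG$, where $t>0$. Then $d(X,X')\leq t$ and
$S(X')=S(G)+\E\tr\log(J+t\,\id)$, so
\[
\E\tr\log(\id+tJ^{-1})\leq7nt^{2/3}.
\]
Integrate this against $dt/t$ over $(0,1)$. For every $\lambda>0$ we have
$\int_0^1\log(1+t/\lambda)\,\frac{dt}t\geq\frac12(\log\lambda)_-^2$,
where $w_-=\max\{-w,0\}$. Hence $\E\tr(\log J)_-^2\leq21n$. Since
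$\psi(w)^2\leq w_-^2+1$, we get $\E\|F\|^2\leq22n$.
Now~\eqref{eq:split}, \eqref{eq:duality} and $\eps\leq\sqrt2$ give
\[
S(G)-S(X)\leq\Big(\frac{\sqrt2}2+\sqrt{23}\Big)n\eps\leq6n\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bodies}]
If $X$ and $X'$ are uniform on $K$ and $K'$, the left-hand side of
Theorem~\ref{thm:measures}(ii) equals $\log|K'|-\log|K\cap K'|$.
Exchanging the two bodies gives~\eqref{eq:overlap}, and
\eqref{eq:holder} follows because $|K\cap K'|\leq\min\{|K|,|K'|\}$.
Inequality~\eqref{eq:gauss} is Theorem~\ref{thm:measures}(iii).
\end{proof}

\section{Optimality of the exponents}
\label{sec:sharp}

The next proposition contains the optimality claims of both theorems.
For Theorem~\ref{thm:measures}(ii), note that $\int\sqrt{fg}\leq1$.
Below, $c$ and $C$ are positive universal constants which may change
from line to line.

\begin{proposition}
\begin{enumerate}
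\item[(a)] For every $n\geq1$ and $0<\eps\leq1$ there are isotropic
log-concave vectors $X,X'$ in $\R^n$ with $d(X,X')\leq\eps$ and
$S(X')-S(X)\geq n\eps^{2/3}/20$. If $n$ is large enough in terms of
$\eps$, both can be taken uniform on convex bodies.
\item[(b)] For every large $n$ there is an isotropic log-concave vector
$X$ in $\R^n$ with $d(X,G)\leq C/n$ and $S(G)-S(X)\geq c$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (a)]
Let $\eta=(\eps/4)^{2/3}$, let $\xi,\xi'$ be independent and uniform on
$[-\sqrt3,\sqrt3]$, and put $\zeta=(\xi+\eta\xi')/\sqrt{1+\eta^2}$. This
variable is isotropic, with a trapezoidal density, and
\[
S(\zeta)-S(\xi)=\frac\eta2-\frac12\log(1+\eta^2)\geq\frac\eta7
>\frac{\eps^{2/3}}{20}.
\]
The laws of $\xi$ and $\xi+\eta\xi'$ agree outside two intervals of
length $2\sqrt3\,\eta$, and both give mass $\eta/2$ to each interval.
Hence $W_2(\xi,\zeta)\leq\sqrt{12}\,\eta^{3/2}+\eta^2/2<\eps$. Vectors
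$X$ and $X'$ with independent coordinates distributed as $\xi$ and
$\zeta$ prove the first assertion.

The vector $X$ is already uniform on a cube. To replace $X'$, write
$\e^{-V}$ for the density of $\zeta$, let $h=S(\zeta)=\E V(\zeta)$, and
let $X''$ be uniform on the convex body
\[
K_n=\Big\{x\in\R^n:\sum_iV(x_i)\leq nh\Big\}.
\]
The density of $X'$ is at least $\e^{-nh}$ on $K_n$, so
$\log|K_n|\leq nh$. By the central limit theorem, the probability that
$\sum_iV(X_i')\in[nh-\sqrt n,nh]$ stays bounded away from zero as
$n\to\infty$, so $\log|K_n|\geq nh-o(n)$. The relative entropy of $X''$
with respect to $X'$ is thus at most $nh-\log|K_n|=o(n)$. By Marton's
inequality~\cite{Marton}, a measure with relative entropy $m$ with
respect to a product measure can be coupled with it so that the expected
number of differing coordinates is at most $\sqrt{nm/2}$. Our
coordinates are bounded, so $d(X',X'')\to0$. The symmetries of $K_n$ show
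that it is centered with covariance $\sigma_n^2\,\id$, and necessarily
$\sigma_n\to1$. For large $n$ the isotropic body $K_n/\sigma_n$ has the
required properties.
\end{proof}

\begin{proof}[Proof of (b)]
We perturb the Gaussian measure $\gamma$ by a rapidly oscillating
periodic function. Let $R=10\sqrt n$ and let $B^n$ be the Euclidean unit
ball. By the Minkowski--Hlawka theorem there is a lattice $\Omega$ of
covolume $|RB^n|$ whose nonzero points have norm at least $R$. At most
$(2j+3)^n$ of its points have norm at most $(j+1)R$, so
\[
\sum_{\omega\in\Omega\setminus\{0\}}(1+|\omega|^2)\,\e^{-|\omega|^2/2}
\leq\e^{-n}.
\]
The lattice $\mathcal L=2\pi\Omega^*$ has covolume
$v=(2\pi)^n/|RB^n|\geq c^n$. Writing $\gamma$ also for the Gaussian
density, Poisson summation gives, for every $x$,
\begin{equation}\label{eq:poisson}
\Big|v\sum_{y\in x+\mathcal L}\gamma(y)-1\Big|\leq\e^{-n},\qquad
\Big\|v\sum_{y\in x+\mathcal L}\gamma(y)\,y\otimes y-\id
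\Big\|_{\mathrm{op}}\leq\e^{-n}.
\end{equation}

Let $q(x)$ be the distance from $x$ to $\mathcal L$, and let $m(t)$ be
the normalized measure of $\{q\leq t\}$ in the torus $\R^n/\mathcal L$.
Choose $s$ with $m(s)=1/2$. Then $|sB^n|\geq v/2$, so $s^2\geq cn$. The
Voronoi cell is convex, so $m(t)/t^n$ is nonincreasing and
$m((1-1/n)s)\geq1/8$. Define
\[
\rho=\exp\big(-\max\{s^2-q^2,0\}/2\big),
\]
and let $\mu$ be the probability measure proportional to $\rho\gamma$.
It is even, and it is log-concave because
\[
|x|^2-2\log\rho(x)=\max\Big\{|x|^2,\ \max_{a\in\mathcal L}
\big(s^2+2\langle a,x\rangle-|a|^2\big)\Big\}.
\]
We have $\rho=1$ on half of the torus, and $\rho\leq\e^{-s^2/(2n)}\leq\e^{-c}$
on at least one eighth of it. By~\eqref{eq:poisson}, the total variation
distance between $\mu$ and $\gamma$ is at least $c$. Pinsker's inequality
shows that the relative entropy of $\mu$ is at least $c$ as well.

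To bound $W_2(\mu,\gamma)$, let $u$ be a periodic solution of
$\Delta u=\rho-\bar\rho$, where $\bar\rho$ is the mean of $\rho$ on the
torus. All nonzero frequencies have norm at least $R$, so the mean of
$|\nabla u|^2$ is at most $R^{-2}$. If $\phi$ is smooth and Lipschitz
with $\int\phi\,d\gamma=0$, then~\eqref{eq:poisson} and the Gaussian
Poincar\'e inequality give
\[
\int\phi\rho\,d\gamma
=\int\big(\phi\,\langle x,\nabla u\rangle
-\langle\nabla\phi,\nabla u\rangle\big)\,d\gamma
\leq\frac3R\Big(\int|\nabla\phi|^2\,d\gamma\Big)^{1/2}.
\]
By a theorem of Peyre~\cite{Peyre}, $W_2(\mu,\gamma)$ is at most twice
the supremum of $\int\phi\,d(\mu-\gamma)$ over all $\phi$ with
$\int|\nabla\phi|^2\,d\gamma\leq1$. As $\int\rho\,d\gamma\geq1/3$, we
obtain $W_2(\mu,\gamma)\leq C/\sqrt n$.

Finally, \eqref{eq:poisson} gives
$\|\cov(\mu)-\id\|_{\mathrm{op}}\leq C\e^{-n}$. Applying
$\cov(\mu)^{-1/2}$ makes $\mu$ isotropic and changes both its relative
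entropy and its distance to $\gamma$ by at most $Cn\e^{-n}$. This
proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bizeul} P.~Bizeul,
\emph{Optimal $MM^*$ bounds for convex bodies}. arXiv:2607.29458.

\bibitem{BK} P.~Bizeul and B.~Klartag,
\emph{Distances between non-symmetric convex bodies: optimal bounds up
to polylog}. arXiv:2510.20511.

\bibitem{BM} S.~Bobkov and M.~Madiman,
\emph{The entropy per coordinate of a random vector is highly
constrained under convexity conditions}.
IEEE Trans. Inform. Theory 57 (2011).

\bibitem{Bourgain} J.~Bourgain,
\emph{On high-dimensional maximal functions associated to convex
bodies}. Amer. J. Math. 108 (1986).

\bibitem{CK} Y.~Chen and B.~Klartag,
\emph{Digesting the proof of the sharp thin-shell inequality}.
arXiv:2607.23307.

\bibitem{Eldan} R.~Eldan,
\emph{Thin shell implies spectral gap up to polylog via a stochastic
localization scheme}. Geom. Funct. Anal. 23 (2013).

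\bibitem{EL} R.~Eldan and J.~Lehec,
\emph{Bounding the norm of a log-concave vector via thin-shell
estimates}. Lecture Notes in Math. 2116, Springer (2014).

\bibitem{Guan} Q.~Guan,
\emph{A note on Bourgain's slicing problem}. arXiv:2412.09075.

\bibitem{KM} C.~Kipp and E.~Milman,
\emph{A simple proof of the Slicing Theorem via Gaussian transport}.
arXiv:2611.41211.

\bibitem{KLslicing} B.~Klartag and J.~Lehec,
\emph{Affirmative resolution of Bourgain's slicing problem using Guan's
bound}. Geom. Funct. Anal. 35 (2025).

\bibitem{KL} B.~Klartag and J.~Lehec,
\emph{A note on slicing}. arXiv:2611.32328.

\bibitem{LV} Y.~T.~Lee and S.~Vempala,
\emph{Eldan's stochastic localization and the KLS conjecture:
isoperimetry, concentration and mixing}. Ann. of Math. 199 (2024).

\bibitem{Letwin} B.~Letwin,
\emph{The KLS constant is $O(\log^{1/4}n)$}. arXiv:2607.24164.

\bibitem{Marton} K.~Marton,
\emph{A simple proof of the blowing-up lemma}.
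IEEE Trans. Inform. Theory 32 (1986).

\bibitem{MM} E.~Meckes and M.~Meckes,
\emph{On the equivalence of modes of convergence for log-concave
measures}. Lecture Notes in Math. 2116, Springer (2014).

\bibitem{OpenAI} OpenAI,
\emph{A sharp entropy bound and the simplex inequality for isotropic
constants}. Preprint, \texttt{github.com/openai/math} (2026).

\bibitem{OV} F.~Otto and C.~Villani,
\emph{Generalization of an inequality by Talagrand and links with the
logarithmic Sobolev inequality}. J. Funct. Anal. 173 (2000).

\bibitem{Peyre} R.~Peyre,
\emph{Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and
localization of Wasserstein distance}.
ESAIM Control Optim. Calc. Var. 24 (2018).

\bibitem{PW} Y.~Polyanskiy and Y.~Wu,
\emph{Wasserstein continuity of entropy and outer bounds for
interference channels}. IEEE Trans. Inform. Theory 62 (2016).

\bibitem{RZ} D.~Russo and J.~Zou,
\emph{Controlling bias in adaptive data analysis using information
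theory}. Proceedings of AISTATS (2016).

\bibitem{Talagrand} M.~Talagrand,
\emph{Transportation cost for Gaussian and other product measures}.
Geom. Funct. Anal. 6 (1996).

\bibitem{XR} A.~Xu and M.~Raginsky,
\emph{Information-theoretic analysis of generalization capability of
learning algorithms}. Adv. Neural Inf. Process. Syst. 30 (2017).

\end{thebibliography}

\end{document}
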